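\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathbb H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ph}{\varphi}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\title{\bf Alexander ideals of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{0. Introduction.}

The Alexander polynomial of an irreducible plane curve is determined by the position of the singularities: the multiplicity of each root is a sum of superabundances of linear systems (cf. [Z], [L1], [LV]). For a reducible curve the polynomial is replaced by a chain of ideals, the Fitting ideals of the Alexander module. The main theorem of Libgober's paper [L2] (th. 3.1 there) concerns their zero sets, the characteristic varieties, and obtains essential components of these sets from superabundances. Here we calculate the ideals themselves, for an arbitrary reduced curve. We also calculate the module near every character.

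Let $\mathcal C\subset\PP^2$ be a reduced curve, $U$ its complement and $\pi_1=\pi_1(U)$. The ring $R=\CC[\pi_1/\pi_1']$ is the ring of functions on the group of characters of $\pi_1$. Let $\FF_k\subset R$ $(k\ge1)$ be the Alexander ideals, defined by minors of the Fox matrix (cf. 1.2). The depth of a character $\chi$ is
$\delta(\chi)=\dim H^1(U,\CC_\chi)-\dim H^0(U,\CC_\chi)$.
Our main result is the formula
\[
\FF_k=\{g\in R\mid \operatorname{ord}_\chi g\ge\delta(\chi)-k+1\ \text{ for every character }\chi\}.\tag{0.1}
\]
The inclusion of the left side in the right side is elementary and holds for any finitely presented group (compare [DPS1]). Equality can fail even for a quasi-projective surface (cf. 4.4).

The right side of (0.1) is found by a finite calculation. An embedded resolution of $\mathcal C$ divides the group of characters into finitely many strata, whose closures are translated subtori. We show that $\delta$ is constant on each stratum. Its value is a sum of two superabundances and the corank of an intersection matrix. Coordinate components and isolated points are included, and no transversality at infinity is assumed.

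The Alexander module $A=\pi_1'/\pi_1''\otimes\CC$ carries more information than the ideals. We give a presentation of its completion at each character. The generators come from superabundances and the intersection matrix. The relations record how the superabundance drops when one condition of quasiadjunction is relaxed, and how the curves of the resolution meet. In contrast with the case of one variable, $A$ need not be semisimple at an isolated point of its support, even at a point of the kind described in [L2]. We find the exact extent of this failure. At a character $\chi\ne1$, the module $\mm_\chi^{\delta(\chi)}A$ is the sum of contributions of the tori through $\chi$. The exponent $\delta(\chi)$ is best possible for every depth and every finite order of $\chi$. These statements form theorem 4.1.1.

The closest earlier results are the following. The calculation in [L2] was extended to arbitrary smooth projective varieties by Budur [Bu]. Superabundances can miss coordinate components [ACC], and the missing term in the depth of a torsion character was found by Artal Bartolo ([A], cf. also [AFG]). Thus formula (4.1.1) below, for a single torsion character, is due to Libgober and Artal Bartolo. The structure of the characteristic varieties as sets is known from [Ar], [ACM], [BW1]. Linear local models are known at the trivial character of a 1-formal group [DPS2], for compact K\"ahler manifolds [BW2], and for strongly formal spaces [Su]. The last class does not contain the complement to the complete quadrilateral. Mixed Hodge structures on multivariable Alexander modules are constructed in [EHMW] and [EH]; the first of these has a non semisimple example for a more general variety. An affine surface with virtually 3-step nilpotent fundamental group is given in [PR].

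Aprodu, Farkas, Raicu and Suciu [AFRS1] calculate the Hilbert function of the linear model of $A$ at the trivial character, in an effective range, under a condition called separability. They verify that condition for arrangements in [AFRS2]. We take from them this condition and the idea of applying Bott's theorem to a Koszul complex on a Grassmannian. In section 3 we adapt the method to ideals of minors and to non trivial characters. To our knowledge, (0.1), the constancy of the full depth on strata, the explicit presentations at non trivial characters and the sharp exponent are new.

\section{Preliminaries.}

\subsection{Setting.}
Let $\mathcal C$ have irreducible components $C_i=\{f_i=0\}$ of degrees $d_i$ $(i=1,\dots,r)$, and put $d=\sum d_i$. An affine curve is treated by including the line at infinity among the $C_i$. The group $\Lambda=H_1(U,\mathbf Z)$ is generated by meridians $\gamma_i$ subject to $\sum d_i\gamma_i=0$. Put
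\[
H=H^1(U,\CC),\qquad h=\dim H=r-1,\qquad S=\Sym H^*,
\]
and let $\mm\subset S$ be the ideal of the origin. For a character $\chi$, the substitution $g\mapsto\chi(g)e^g$ $(g\in\Lambda)$ identifies the completed local ring $\hat R_\chi$ with $\hat S$. A power of an ideal with exponent $\le0$ means the unit ideal.

Fix a resolution $\sigma:X\to\PP^2$, isomorphic over $U$, such that $D=\sigma^{-1}(\mathcal C)$ has simple normal crossings. The letters $E,E'$ denote components of $D$, exceptional or not. Let $a_{E,i}$ and $c_E$ be the multiplicities of $E$ in $\sigma^*C_i$ and in $K_{X/\PP^2}$. The meridian of $E$ is $\gamma_E=\sum_i a_{E,i}\gamma_i$.

\subsection{Alexander modules and ideals.}
Let $U^{ab}$ be the universal abelian cover, so that $A=H_1(U^{ab},\CC)$. Let $\tilde A$ be the first homology of $U^{ab}$ relative to the preimage of a base point. This is the module presented by the Fox matrix, and $\tilde A/A$ is the augmentation ideal. Given a presentation of $\tilde A$ with $n$ generators, $\FF_k$ is the ideal of minors of size $n-k$.

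For $\chi\ne1$ one has $\tilde A_\chi\cong A_\chi\oplus R_\chi$. So, away from the trivial character, $\FF_k$ is the $k$-th Fitting ideal of $A$ in the sense of [L2]. The minimal number of generators of $\tilde A_\chi$ is $\delta(\chi)+1$. A minimal presentation has entries in $\mm_\chi$, whence
\begin{equation}\label{easy}
\FF_k\subset\mm_\chi^{\delta(\chi)-k+1}.
\end{equation}
The zero set of $\FF_k$ is $\Char_k=\{\chi\mid\delta(\chi)\ge k\}$, taken with its reduced structure.

We use the following theorem ([Ar], [ACM], [BW1]). Each $\Char_k$ is a finite union of subtori translated by torsion characters. For each component of $\Char_1$ of positive dimension there is a map of $U$ onto a smooth curve, with connected general fibre, such that all characters in the component are trivial on this fibre.

\subsection{Cyclic covers.}
Let $\chi$ have finite order and let $\tilde U\to U$ be the cover with group $\mu=\Lambda/\Ker\chi$. Let $\pi:Y\to X$ be the normalization of $X$ in $\tilde U$ and $\tilde Y\to Y$ its minimal resolution. The exceptional curves of the latter form chains of rational curves, each with a non trivial stabilizer in $\mu$. Put
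\[
V_\chi=\{v\in H^1(\tilde U,\CC)\mid g^*v=\chi(g)v\},\qquad
K_\chi=\Ker\bigl(V_\chi\otimes H\xrightarrow{\ \cup\ }H^2(\tilde U,\CC)\bigr).
\]
We need three facts from mixed Hodge theory (cf. [De], [PS]).

(H1) A logarithmic form on a smooth variety is closed, and it is exact only if it is zero.

(H2) Deligne's splitting gives $V_\chi=V_\chi^{1,0}\oplus V_\chi^{0,1}\oplus V_\chi^{1,1}$. The summands are represented by forms on $\tilde Y$ which are respectively holomorphic, antiholomorphic and logarithmic. The splitting is compatible with pull backs and products, and $H$ has type $(1,1)$. Hence $K_\chi$ is the sum of its intersections with the three spaces $V_\chi^{p,q}\otimes H$.

(H3) Residues identify $Gr_2^WH^1(\tilde U)$ with the space of cohomologically trivial divisors supported on $\tilde Y-\tilde U$. They embed $Gr_3^WH^2(\tilde U)$ in the sum of the groups $H^1$ of the boundary curves. A class in $Gr_4^WH^2(\tilde U)$ is determined by its residues at the double points of the boundary.

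\subsection{Koszul complexes and Bott's theorem.}
Let $Q$ be a space of sections of a line bundle $\mathcal L$ on a smooth projective variety. Its Koszul complex $\KK$ has $\wedge^jQ\otimes\mathcal L^{-j}$ in degree $-j$. If the zero set of $Q$ lies in a disjoint union of closed sets, then $\KK$ splits in the derived category, functorially, into summands supported on these sets. Let $B$ be a smooth connected component of the zero set, with conormal bundle $\mathcal N^*$. If $Q\otimes\mathcal L^{-1}|_B\to\mathcal N^*$ is surjective with kernel $\mathcal E$, then near $B$
\begin{equation}\label{excess}
\mathcal H^{-j}(\KK)=\wedge^j\mathcal E.
\end{equation}
Indeed, $\KK$ is locally the product of the Koszul resolution of $\OO_B$ and an exterior algebra with zero differential.

Suppose that the variety is the projectivization of a bundle $\mathcal W$ of rank $w$, and that $\mathcal L$ is the tautological quotient. Then the direct image of $\KK$ is the Eagon--Northcott complex. Its last map $\wedge^wQ\otimes\det\mathcal W^{-1}\to\OO$ is given by maximal minors (cf. [La], appendix B, and [W]).

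Let $0\to\mathcal R\to F\otimes\OO\to\mathcal Q\to0$ be the tautological sequence on a Grassmannian of quotients of $F$, and let $\mathbf S_\lambda$ denote Schur functors. Bott's theorem (cf. [W], 4.1) gives the cohomology of $\mathbf S_\alpha\mathcal Q\otimes\mathbf S_\lambda\mathcal R$ as follows. Subtract $(1,2,3,\dots)$ from the sequence $(\alpha,\lambda)$. If two entries coincide, all cohomology vanishes. Otherwise there is one non zero group, and its degree is the number of pairs of entries which stand in increasing order. This group is $\mathbf S_\nu F$, where $\nu$ is obtained by sorting the entries decreasingly and adding $(1,2,3,\dots)$.

\section{Strata and modules of quasiadjunction.}

\subsection{Strata.}
Attach to a character $\chi$ the set $\{E\mid\chi(\gamma_E)=1\}$. A \emph{stratum} is a connected component of the locus where this set is fixed. There are finitely many strata, and they depend only on the integers $d_i$ and $a_{E,i}$. A stratum $\Sigma$ is open in its closure $\bar\Sigma$, which is a subtorus translated by a torsion point. The trivial character is a stratum.

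\subsection{Superabundance spaces.}
Let $\chi$ be a torsion character. Write $\chi(\gamma_i)=\exp(2\pi\sqrt{-1}\,x_i)$ with $0<x_i\le1$, and put
\[
l=\sum d_ix_i\in\mathbf Z,\qquad y_E=\sum_i a_{E,i}(1-x_i),\qquad
D_\chi=\sum_E(c_E-\lfloor y_E\rfloor)E.
\]
Then $\mathcal A_\chi=\sigma_*\OO_X(D_\chi)$ is the sheaf of ideals of quasiadjunction of [L2], and $l$ is the level. If $\chi(\gamma_E)=1$, let $\mathcal A_{\chi,E}=\sigma_*\OO_X(D_\chi+E)$ be the sheaf in which the condition along $E$ is relaxed by one. Put
\[
W_\chi=H^1(\PP^2,\mathcal A_\chi(d-3-l)),\qquad
W_{\chi,E}=\Ker\bigl(W_\chi\to H^1(\PP^2,\mathcal A_{\chi,E}(d-3-l))\bigr).
\]
Let $M_\chi$ be the graded $S$-module generated by $W_\chi$ with the relations
\begin{equation}\label{M}
\gamma_E\,w=0\qquad(\chi(\gamma_E)=1,\ w\in W_{\chi,E}).
\end{equation}
Since $S$ is defined over $\mathbf R$, the conjugate $\overline{M_\chi}$ is again an $S$-module.

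\subsection{Split curves.}
Call $E$ \emph{split} if $\mu$ permutes the irreducible components of $\pi^{-1}(E)$ freely. Then $\pi$ is unramified over a neighborhood of $E$. Choose a component $\tilde E$ above each split $E$. If $E\ne E'$ are split and $p\in E\cap E'$, put $\epsilon(E,E',p)=\chi(g)$, where $g\tilde E'$ meets $\tilde E$ above $p$. The twisted intersection matrix $q_\chi$ (cf. [A]) is indexed by the split curves and has entries
\[
q_{EE}=E^2,\qquad q_{EE'}=\sum_{p\in E\cap E'}\epsilon(E,E',p).
\]
Let $M'_\chi$ be the graded $S$-module with a generator $v_E$ for each split $E$ and the relations
\begin{equation}\label{Mprime}
\sum_{E'}q_{EE'}v_{E'}=0,\qquad
\gamma_{E'}v_E=\epsilon(E,E',p)\,\gamma_Ev_{E'}\quad(p\in E\cap E').
\end{equation}
In the second relation $E'$ is any other component meeting $E$; the right side is zero if $E'$ is not split.

\section{Minors of matrices of linear forms.}

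In this section $V$ and $H$ are arbitrary vector spaces, of dimensions $N$ and $h$, and $S=\Sym H^*$. For a subspace $L_\ph\subset H$ we denote by $I_\ph\subset S$ its ideal.

\subsection{Subspaces of a tensor product.}
For $K\subset V\otimes H$ put $Q=K^\perp\subset V^*\otimes H^*$ and
\begin{equation}\label{MK}
M(K)=\Coker\bigl(Q\otimes S(-1)\to V^*\otimes S\bigr).
\end{equation}

\begin{prop}\label{A}
Suppose given finitely many pairs of non zero subspaces $V_\ph\subset V$, $L_\ph\subset H$ such that:

(i) $L_\ph\cap L_\psi=0$ for $\ph\ne\psi$;

(ii) every decomposable tensor in $K-\{0\}$ lies in some $V_\ph\otimes L_\ph$;

(iii) $K\cap(V_\ph\otimes H+V\otimes L_\ph)=V_\ph\otimes L_\ph$.

\noindent Put $n_\ph=\dim V_\ph$. Then $M(K)_m\to\bigoplus V_\ph^*\otimes(S/I_\ph)_m$ is bijective for $m\ge N$. For $k\ge1$, the minors of size $N-k+1$ in (\ref{MK}) generate the ideal
\begin{equation}\label{minA}
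\mm^{N-k+1}\cap\bigcap_\ph I_\ph^{\,n_\ph-k+1}.
\end{equation}
\end{prop}

\noindent{\bf Proof.} We may assume $N,h\ge1$. Let $\KK$ be the Koszul complex of $Q\subset H^0(\OO(1,1))$ on the product $\PP(V)\times\PP(H)$ of spaces of lines. We calculate $\HH^0(\KK(e,m))$ in two ways, for $e\in\{0,1\}$ and $m\ge N$.

The group $H^i(\OO(e-j,m-j))$ contributes in total degree $i-j$. It can be non zero only in three cases:
\[
j\le e,\ i=0;\qquad N+e\le j\le m,\ i=N-1;\qquad j\ge m+h,\ i=N+h-2.
\]
In the last case $i-j\le-2$. If $J$ is the ideal of maximal minors, we obtain from 1.4
\[
\HH^0(\KK(1,m))=M(K)_m,\qquad \HH^0(\KK(0,m))=(S/J)_m.
\]

The zero set of $Q$ is the disjoint union of the $B_\ph=\PP(V_\ph)\times\PP(L_\ph)$. On $B_\ph$ we have
$\mathcal N^*(1,1)=V_\ph^\perp\otimes\OO(0,1)\oplus L_\ph^\perp\otimes\OO(1,0)$.
The space of sections of this bundle is dual to $(V_\ph\otimes H+V\otimes L_\ph)/(V_\ph\otimes L_\ph)$, and $Q$ maps onto it by (iii). So (\ref{excess}) applies, with
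\[
\mathcal E(1,1)\cong\OO^c\oplus(V_\ph^\perp\otimes\mathcal R_L)\oplus(L_\ph^\perp\otimes\mathcal R_V).
\]
Here $\mathcal R_L$ and $\mathcal R_V$ are the bundles $\Omega^1(1)$ of $\PP(L_\ph)$ and $\PP(V_\ph)$. By Cauchy's formula, $\wedge^j\mathcal E(e,m)$ is a sum of bundles
\[
\mathbf S_\kappa\mathcal R_V(e-j)\boxtimes\mathbf S_\lambda\mathcal R_L(m-j),
\qquad |\kappa|+|\lambda|\le j,\quad\lambda_1\le N-n_\ph.
\]
Let the two factors have cohomology in degrees $i'$ and $i''$, and suppose $i'+i''\ge j\ge1$. If $i''\ge1$, Bott's theorem gives $N-n_\ph\ge\lambda_{i''}\ge m-j+i''+1$. Since $i'\le n_\ph-1$, this yields $i'+i''\le j+N-m-2<j$, a contradiction. So $i''=0$, $i'\ge j$, and $\kappa_{i'}\ge e-j+i'+1\ge e+1$. As $|\kappa|\le j$, this forces $e=0$, $i'=j<n_\ph$, $\kappa=(1^j)$ and $\lambda=0$. The corresponding contribution is $\Sym^jL_\ph^\perp\otimes\Sym^{m-j}L_\ph^*$.

For $e=1$, therefore, the only terms of non negative total degree are the groups $H^0(\OO_{B_\ph}(1,m))$. This proves the first assertion.

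For $e=0$, the splitting of $\KK$ gives $(S/J)_{\ge N}=\bigoplus G_\ph$, where the module $G_\ph$ is killed by a power of $I_\ph$ and
\[
\dim(G_\ph)_m\le\sum_{j<n_\ph}\dim\bigl(\Sym^jL_\ph^\perp\otimes\Sym^{m-j}L_\ph^*\bigr)=\dim(S/I_\ph^{n_\ph})_m.
\]
In a suitable basis $n_\ph$ rows of the matrix have entries in $I_\ph$, so $S/J$ maps onto $S/I_\ph^{n_\ph}$. For $\psi\ne\ph$ the summand $G_\psi$ maps to zero, because $I_\ph^{n_\ph}$ is primary and $I_\psi\not\subset I_\ph$. Hence $G_\ph$ maps onto $(S/I_\ph^{n_\ph})_{\ge N}$, and by the inequality it does so bijectively. This is (\ref{minA}) for $k=1$.

Let $1<k\le N$. The minors lie in (\ref{minA}) by the same remark on rows. Choose a general subspace $V'\subset V$ of codimension $k-1$. The space $K\cap(V'\otimes H)$ satisfies (i)--(iii) with respect to the non zero spaces $V'\cap V_\ph$, which have dimension $n_\ph-k+1$. Its maximal minors are minors of the original matrix, and they generate (\ref{minA}) by the case just proved. \hfill$\square$

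\subsection{Subspaces of an exterior square.}
For $K\subset\wedge^2H$ put $Q=K^\perp\subset\wedge^2H^*$. Consider the map $Q\otimes S(-1)\to H^*\otimes S$ induced by $x\wedge y\mapsto x\,e_y-y\,e_x$, where $e_x$ is the generator corresponding to $x\in H^*$. Let $J_k$ be its ideal of minors of size $h-k$.

\begin{prop}\label{B}
Suppose given finitely many subspaces $L_\ph\subset H$ of dimensions $h_\ph\ge2$, meeting pairwise in zero. Suppose that every decomposable element of $K-\{0\}$ lies in some $\wedge^2L_\ph$, and that $K\cap(L_\ph\wedge H)=\wedge^2L_\ph$. Then for $k\ge1$
\begin{equation}\label{minB}
J_k=\mm^{h-k}\cap\bigcap_\ph I_\ph^{\,h_\ph-k}.
\end{equation}
\end{prop}

\noindent{\bf Proof.} The cases $h\le2$, $k\ge h$ and $L_\ph=H$ are immediate, and we exclude them. As before, $J_k$ lies in the right side. Note also that derivatives of elements of $J_k$ lie in $J_{k+1}$.

\smallskip
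{\it The case $k=1$.} On $\PP(H)$ the matrix factors through a map $Q\otimes\OO\to\Omega^1(2)$. Its maximal minors are sections of $\det(\Omega^1(2))=\OO(h-2)$. They generate an ideal $J=J(Q)$. For given $h-1$ columns, the minor omitting the row $e_x$ is $\pm x$ times the corresponding generator of $J$. Thus $J_1=\mm J$.

Let $\KK$ be the Koszul complex of $Q\subset H^0(\det\mathcal Q)$ on the Grassmannian of rank two quotients $\mathcal Q$ of $H^*$. Take $m\ge h-2$. By Bott's theorem, $H^i(\Sym^m\mathcal Q\otimes\det\mathcal Q^{-j})$ can be non zero only if
\[
i=j=0;\qquad j\ge h-1,\ i=h-2;\qquad\text{or}\qquad j\ge m+h,\ i=2h-4.
\]
In the last case $i-j\le-2$. The projectivization of $\mathcal Q$ is also that of $\Omega^1(2)$, so 1.4 gives
\begin{equation}\label{gr}
\HH^0(\KK\otimes\Sym^m\mathcal Q)=(S/J(Q))_m.
\end{equation}
This holds for any subspace $Q\subset\wedge^2H^*$.

The zero set of our $Q$ is the disjoint union of the Grassmannians of planes in the $L_\ph$. On each of them $\mathcal N^*\otimes\det\mathcal Q=L_\ph^\perp\otimes\mathcal Q$. By hypothesis $Q$ maps onto the space of sections $L_\ph^\perp\otimes L_\ph^*$. Hence $\mathcal E\otimes\det\mathcal Q\cong\OO^c\oplus(L_\ph^\perp\otimes\mathcal R)$, where $\mathcal R=\Ker(L_\ph^*\otimes\OO\to\mathcal Q)$. So $\wedge^j\mathcal E\otimes\Sym^m\mathcal Q$ is a sum of bundles $\mathbf S_{(m-j,-j)}\mathcal Q\otimes\mathbf S_\lambda\mathcal R$ with $|\lambda|\le j$ and $\lambda_1\le h-h_\ph$. Their cohomology lies in degree $i'+i''$, where
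\[
i'=\#\{t\mid\lambda_t>t-j\},\quad i''=\#\{t\mid\lambda_t\ge m-j+t+2\}\qquad(1\le t\le h_\ph-2).
\]
If $i''\ge1$, then $h-h_\ph\ge m-j+i''+2$, so $i'+i''\le j+h-m-4<j$. If $i''=0$ and $i'\ge j$, then $\lambda=(1^j)$ and $i'=j\le h_\ph-2$. The contribution is again $\Sym^jL_\ph^\perp\otimes\Sym^{m-j}L_\ph^*$. Since $\mm J\subset I_\ph^{h_\ph-1}$ and the latter ideal is primary, $J\subset I_\ph^{h_\ph-1}$. The argument with the modules $G_\ph$ in 3.1 now gives
\begin{equation}\label{split}
(S/J)_m\cong\bigoplus_\ph(S/I_\ph^{h_\ph-1})_m\qquad(m\ge h-2),
\end{equation}
and this decomposition is the one induced by the splitting of $\KK$. As $J_1=J_{\ge h-1}$, the case $k=1$ follows.

\smallskip
{\it The case $k=2$.} For a generator $g$ of $J$, the sum $\sum_x\partial(xg)/\partial x$ over all coordinates is a positive multiple of $g$. Hence $J\subset J_2$. For two coordinates $x,y$ put $Q'=Q+\CC\,x\wedge y$. Expansion along the new column shows that $J(Q')$ is generated by $J$ and the minors of size $h-2$ omitting the rows $e_x,e_y$. So $J_2$ is the sum of the ideals $J(Q')$.

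The map from $\KK$ to the Koszul complex of $Q'$ respects the splitting by supports. By (\ref{gr}), each $J(Q')/J$, and hence $J_2/J$, is the direct sum of its projections to the summands in (\ref{split}). It remains to show that $J_2$ maps onto $I_\ph^{h_\ph-2}/I_\ph^{h_\ph-1}$ in degree $h-2$.

Choose a basis $y_\beta$ of $L_\ph^\perp$ and complete it by $x_1,\dots,x_{h_\ph}$ to a basis of $H^*$. Modulo $\wedge^2L_\ph^\perp$, the space $Q$ contains all $x_\alpha\wedge y_\beta$. Take the columns corresponding to all $x_1\wedge y_\beta$ and to $x_\alpha\wedge y_1$ for $\alpha\ge3$. Take the rows $e_{y_\beta}$ and $e_{x_\alpha}$, $\alpha\ge3$. The resulting matrix is block triangular, with determinant
\[
\pm x_1^{h-h_\ph}y_1^{h_\ph-2}\pmod{I_\ph^{h_\ph-1}}.
\]
As the bases vary, these elements span the required space.

\smallskip
{\it The case $k\ge3$.} Let $P=\Sym H$ be the graded dual of $S$, so that multiplication by $\eta\in H$ is adjoint to differentiation. Fix $s\ge0$ and let $\mathfrak b_\ph=(L_\ph P)^{h-h_\ph+s+1}$. In degree $h-k+s$, formula (\ref{minB}) says that the annihilator of $J_k$ is $\sum\mathfrak b_\ph$. By (\ref{split}) this sum is direct in degree $h-1+s$. It is then direct in all lower degrees, since $P$ is a domain.

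Let $p\in P_{h-k+s}$ annihilate $J_k$. For $\eta\in H$ the product $\eta p$ annihilates $J_{k-1}$. By induction $\eta p=\sum q_\ph(\eta)$ with $q_\ph(\eta)\in\mathfrak b_\ph$. Directness in degree $h-k+s+2\le h-1+s$ gives $\eta'q_\ph(\eta)=\eta q_\ph(\eta')$. Therefore $q_\ph(\eta)=\eta p_\ph$, with $p_\ph$ independent of $\eta$, and $p=\sum p_\ph$. Taking $\eta\notin L_\ph$ shows that $p_\ph\in\mathfrak b_\ph$. \hfill$\square$

\section{The Alexander ideals and the Alexander module of a curve.}

\subsection{Statement of the theorem.}

\begin{theo}
Let $\mathcal C\subset\PP^2$ be a reduced curve with $r$ components.

a) The depth is constant on each stratum. One has $\delta(1)=r-2$. For any other stratum $\Sigma$ and any torsion character $\chi\in\Sigma$,
\begin{equation}\label{depth}
\delta(\Sigma)=\dim W_\chi+\dim W_{\bar\chi}+\operatorname{corank}q_\chi.
\end{equation}

b) Let $I(\bar\Sigma)\subset R$ be the ideal of the closure of $\Sigma$. For every $k\ge1$,
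\begin{equation}\label{main}
\FF_k=\bigcap_\Sigma I(\bar\Sigma)^{\delta(\Sigma)-k+1}.
\end{equation}

c) At a torsion character $\chi\ne1$, the module $\hat A_\chi$ is the completion of
\begin{equation}\label{mod}
\overline{M_\chi}\oplus M_{\bar\chi}\oplus M'_\chi.
\end{equation}
At the trivial character, the completion of $\tilde A$ is that of $M'_1$. If $\chi\in\Char_1$ lies on a stratum of positive dimension, in particular if it has infinite order, then $\Char_1$ is smooth at $\chi$ and $\hat A_\chi$ is free of rank $\delta(\chi)$ over $\hat\OO_{\Char_1,\chi}$.

d) Let $\chi\ne1$ have depth $N$. Let $T_1,\dots,T_s$ be the components of $\Char_1$ of positive dimension through $\chi$, and $n_i$ the depth at a general point of $T_i$. Then
\[
\mm_\chi^N\hat A_\chi\cong\bigoplus_i\bigl(\mm_\chi^N\hat\OO_{T_i,\chi}\bigr)^{\oplus n_i}.
\]
In particular $\mm_\chi^NA_\chi=0$ at an isolated point. For all $N\ge1$ and $n\ge2$ there is a curve for which $\Char_1$ has an isolated point $\chi$ of depth $N$ and order $n$ with $\mm_\chi^{N-1}A_\chi\ne0$.
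\end{theo}

Each $\bar\Sigma$ is smooth, so a power of $I(\bar\Sigma)$ consists of the functions vanishing to the corresponding order along $\Sigma$. Thus, given a), formula (\ref{main}) is equivalent to (0.1).

\subsection{Proof of the Theorem.}
In Steps 1--3 the character $\chi$ has finite order, and $V=V_\chi$, $K=K_\chi$.

\smallskip
{\it Step 1. A linear presentation.} We claim that the completion of $M(K)$ is $\hat A_\chi$ if $\chi\ne1$, and is the completion of $\tilde A$ if $\chi=1$. In the second case all cohomology groups of $U$ in this step are taken relative to the base point. In both cases, therefore, $H^0(U,\CC_\chi)=0$.

The ring $S$ acts on $P=\Sym H$ by differentiation. Let $g\in\Lambda$ act on $P$ by $\chi(g)e^g$. Then $P$ is the injective hull of $R/\mm_\chi$. By Matlis duality, the completed module in question is the dual of $H^1(U,P)$.

Let $\eta_j$ be logarithmic forms representing a real basis of $H$, let $s_j\in H^*$ be the dual basis, and put $\theta=\sum\eta_js_j$. The graded dual of $M(K)$ is
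\[
Z=\Ker\bigl(\theta\cup:V\otimes P\to H^2(\tilde U,\CC)\otimes P\bigr).
\]
We must identify the $S$-modules $Z$ and $H^1(U,P)$.

The cohomology of $P$ is calculated by equivariant $P$-valued forms on $U^{ab}$, of bounded degree in $P$. A primitive $\lambda$ of $\theta$ on $U^{ab}$ satisfies $g^*\lambda=\lambda+g$, and so does $\bar\lambda$. By (H2), each $T\in Z$ is a sum $T'+T''$ of elements of $Z$, where $T'$ has logarithmic and $T''$ has antiholomorphic coefficients. By (H1) and its conjugate, $\theta\wedge T'$ and $\bar\theta\wedge T''$ vanish as forms. So $e^\lambda T'+e^{\bar\lambda}T''$ is closed and equivariant. This defines an $S$-linear map $Z\to H^1(U,P)$.

Consider the exact sequence
\[
0\to H^1(U,P_{\le m-1})\to H^1(U,P_{\le m})\to V\otimes P_m.
\]
A cocycle $e^\lambda(\xi_m+\xi_{m-1}+\dots)$ satisfies $d\xi_{m-1}+\theta\wedge\xi_m=0$. So the image of the last map lies in $Z_m$. The class attached to $T\in Z_m$ maps to $T$. By induction $Z_{\le m}\cong H^1(U,P_{\le m})$, and the claim follows in the limit.

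\smallskip
{\it Step 2. The relations.} By (H2), $M(K)$ is a sum of three modules, one for each Hodge type.

We begin with $V^{0,1}_{\bar\chi}$. The $\bar\chi$-eigenfunctions on $Y$ are the rational multiples of $\prod f_i^{1-x_i}$ of total degree zero. Hence the $\bar\chi$-eigensheaf of $\pi_*\OO_Y$ is
\[
\mathcal L^{-1}=\sigma^*\OO(l-d)\Bigl(\sum\lfloor y_E\rfloor E\Bigr),
\]
and $\omega_X\otimes\mathcal L=\sigma^*\OO(d-3-l)(D_\chi)$. The singularities of $Y$ are rational, so $V^{0,1}_{\bar\chi}=H^1(X,\mathcal L^{-1})$. By Serre duality and the local vanishing $R^1\sigma_*\OO_X(D_\chi)=0$ (cf. [La], 9.4.1), the dual of this space is $W_\chi$.

By (H3), an element $\sum v_j\otimes\eta_j$ of $V^{0,1}_{\bar\chi}\otimes H$ lies in $K_{\bar\chi}$ if and only if, for every $E$, the class $\sum\gamma_E(\eta_j)v_j$ vanishes on the curves above $E$. If $\chi(\gamma_E)\ne1$, these curves are fixed pointwise by a non trivial element of $\mu$, and there is no condition. Otherwise the scheme $\pi^{-1}(E)$ is smooth, and the classes vanishing on it form
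\[
\Ker\bigl(H^1(\mathcal L^{-1})\to H^1(\mathcal L^{-1}|_E)\bigr)=\operatorname{Im}H^1(\mathcal L^{-1}(-E)).
\]
The annihilator of this space is the kernel of $H^1(\omega_X\otimes\mathcal L)\to H^1(\omega_X\otimes\mathcal L(E))$. It equals $W_{\chi,E}$, since $H^1(\PP^2,\sigma_*\mathcal G)$ injects into $H^1(X,\mathcal G)$ for any sheaf $\mathcal G$. We have obtained the relations (\ref{M}). So the summand of type $(0,1)$ at $\bar\chi$ is $M_\chi$. By symmetry and conjugation, the summands of types $(0,1)$ and $(1,0)$ at $\chi$ are $M_{\bar\chi}$ and $\overline{M_\chi}$.

Now let $\omega\in V^{1,1}$. Its residue vanishes along every boundary curve with a non trivial stabilizer. Hence its residue divisor is $\sum\chi(g)v_E\cdot g\tilde E$, summed over split $E$ and $g\in\mu$, where $v_E=\operatorname{Res}_{\tilde E}\omega$. A divisor of this form has intersection number $\sum q_{EE'}v_{E'}$ with $\tilde E$. If all these numbers vanish, the divisor is cohomologically trivial. For $\chi\ne1$ this is the Hodge index theorem, because the divisor is orthogonal to its conjugate and to an invariant ample class. For $\chi=1$ it holds because the curves $E$ span $H^2(X,\CC)$. Thus $V^{1,1}=\Ker q_\chi$ by (H3).

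The residue of $\omega\wedge\eta$ at the point of $\tilde E$ above $p\in E\cap E'$ is, up to a non zero constant,
$\gamma_{E'}(\eta)v_E-\epsilon(E,E',p)\gamma_E(\eta)v_{E'}$.
It is zero at double points which do not lie above a split curve. By (H3) the third summand is $M'_\chi$. This proves the first two assertions of c). Counting generators gives (\ref{depth}) with $\delta(\chi)$ on the left.

\smallskip
{\it Step 3. Pencils.} We verify the hypotheses of section 3. By a pencil we mean a non constant rational function $\ph$ on $\PP^2$, up to fractional linear transformations, such that $\CC(\ph)$ is algebraically closed in $\CC(\PP^2)$. Two pencils with $d\ph\wedge d\psi=0$ coincide.

Remove the base points of $\ph$. For $t$ in a small disk of general values, let $\Phi_t\subset\tilde U$ be a topologically trivial family of connected components of the fibres. The class of the restriction of a closed form to $\Phi_t$ does not depend on $t$. So (H1) gives, for a logarithmic 1-form $\omega$ on $\tilde U$ and any one value of $t$,
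\begin{equation}\label{vert}
[\omega|_{\Phi_t}]=0\iff\omega\wedge d\ph=0.
\end{equation}
Let $V_\ph\subset V$ and $L_\ph\subset H$ be the kernels of restriction to $H^1(\Phi_t,\CC)$. The first is the sum of its Hodge components, and the second is defined over $\mathbf Q$. By (\ref{vert}), the $L_\ph$ meet pairwise in zero and $V_\ph\otimes L_\ph\subset K$. Here and below, statements about type $(0,1)$ follow by conjugation from those about type $(1,0)$ at $\bar\chi$.

Suppose that $\omega\in V$ and $\eta\in H$ are linearly independent logarithmic forms with $\omega\wedge\eta=0$. Then $\omega=u\eta$ with $u$ non constant, and $du\wedge\eta=0$. A power of $u$ is a function on $\PP^2$. By L\"uroth's theorem it is a rational function of a pencil $\ph$. Then $\omega\in V_\ph$ and $\eta\in L_\ph$, and $\ph$ is determined by $\eta$. This is the argument of Castelnuovo and de Franchis. Applied to each Hodge component, it proves condition (ii) of proposition \ref{A} for $\chi\ne1$. For $\chi=1$ it proves the corresponding condition of proposition \ref{B}, for the kernel of the cup product on $\wedge^2H$.

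We retain only the pencils with $V_\ph\ne0$ and $L_\ph\ne0$ if $\chi\ne1$, and those with $\dim L_\ph\ge2$ if $\chi=1$. There are countably many, since the $L_\ph$ are rational. They give a partition of the projective variety of decomposable elements of the kernel into closed subvarieties. Each irreducible component lies in one member of the partition, so their number is finite.

To prove (iii), let $\chi\ne1$ and consider an element
$\sum\omega_a\otimes\eta_a+\sum\omega'_b\otimes\xi_b$
of $K$ with all forms logarithmic. We may assume that the $\omega_a\in V_\ph$ are linearly independent, and so are the $\xi_b\in L_\ph$. On the union of the $\Phi_t$ write $\omega_a=\alpha_a(t)\,dt$ and $\xi_b=\beta_b(t)\,dt$. By (H1), for each fixed $t$ the logarithmic form
\[
\sum\alpha_a(t)\eta_a-\sum\beta_b(t)\omega'_b
\]
vanishes on $\Phi_t$. By (\ref{vert}) its product with $d\ph$ is zero. The two sums belong to different characters of $\mu$, so each has this property. The functions $\alpha_a$ are linearly independent, and so are the $\beta_b$. Hence $\eta_a\in L_\ph$ and $\omega'_b\in V_\ph$, which is (iii). For $\chi=1$ the same argument, applied to a single sum $\sum\xi_b\wedge\eta_b$, gives the last hypothesis of proposition \ref{B}.

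\smallskip
{\it Step 4. Characters of infinite order.} Let $\chi\in\Char_1$ have infinite order. We extend an argument of Beauville [Be] to the coefficients $P$ of Step 1. By 1.2, $\chi$ is trivial on the connected general fibre $\Phi$ of a map of $U$ onto a curve $B$, necessarily open in $\PP^1$. Let $B^0\subset B$ be a Zariski open set over which the map is a fibration. The image $G$ of $\pi_1(\Phi)$ in $\pi_1$ is a finitely generated normal subgroup. The quotient $\Gamma=\pi_1/G$ is obtained from $\pi_1(B^0)$ by killing powers of the loops around the points of $B-B^0$. It has a character of infinite order, so $B\ne\PP^1$ and $\Gamma$ is a free product of cyclic groups.

The weight graded pieces of $H^1(\Phi)$ form polarizable variations of integral Hodge structures over $B^0$. Such variations are semisimple, and their complex summands of rank one have finite order (cf. [De], 4.2.6 and 4.2.8). Hence the $\pi_1$-module $H^1(G,\CC_\chi)=H^1(G,\CC)\otimes\CC_\chi$ has no trivial composition factor. The same follows for each $H^1(G,P_{\le m})$, and so $H^1(G,P)$ has no non zero invariants. The inflation-restriction sequence gives $H^1(\pi_1,P)=H^1(\Gamma,P^G)$. By duality, $\hat A_\chi$ is the completion at $\chi$ of the Alexander module of $\Gamma$.

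The Fox derivative $1+g+\dots+g^{m-1}$ of a relation $g^m$ of $\Gamma$ is locally either zero or a unit. So the Alexander module of $\Gamma$ is locally free on the smooth group of characters of $\Gamma$, away from the identity. This proves the last assertion of c) for $\chi$. The isomorphism in d) at $\chi$ follows from it.

\smallskip
{\it Step 5. Constancy of the depth.} Let $\chi$ be a torsion point of a stratum $\Sigma\ne\{1\}$, and let $\chi'\in\Sigma$ be a torsion point close to $\chi$. If $x_i=1$ then $x'_i=1$, so $x'$ is close to $x$. The two characters have the same level and the same $\lfloor y_E\rfloor$, and $y'_E=y_E$ whenever $\chi(\gamma_E)=1$. Hence $W_{\chi'}=W_\chi$, and similarly for the conjugates.

Let $D_0$ be the union of those $E$ for which $\chi$ is trivial on $\gamma_E$ and on the meridians of all components meeting $E$. Both local systems extend to a neighborhood of $D_0$. Their ratio is defined by the multivalued function $\prod f_i^{x'_i-x_i}$. A power of this function is rational and has no zeros or poles near $D_0$, so it is constant on each connected component of $D_0$. Therefore the two local systems have isomorphic restrictions to $D_0$. The split curves are the components of $D_0$ on which the restriction is trivial, and the $\epsilon(E,E',p)$ are its transition constants. So $q_\chi$ and $q_{\chi'}$ are conjugate by a diagonal matrix, and $\delta(\chi')=\delta(\chi)$ by Step 2.

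Such points $\chi'$ are Zariski dense in $\Sigma$. Thus every torsion point of $\Sigma$ has the generic depth $\delta_0$ of $\Sigma$. By 1.2, torsion points are dense in $\Sigma\cap\Char_{\delta_0+1}$, so this set is empty. This proves a).

\smallskip
{\it Step 6. End of the proof.} One inclusion in (0.1) is (\ref{easy}). Let $g$ belong to the right side of (0.1). It suffices to show that $g\in\FF_k\hat R_\chi$ for each $\chi\in\Char_1$. If $\chi$ has infinite order, Step 4 shows that $\FF_k\hat R_\chi$ is the power with exponent $\delta(\chi)-k+1$ of the ideal of the smooth germ $\Char_1$. The depth is constant on this germ, so $g$ belongs to that power.

If $\chi$ has finite order, Steps 1 and 3 and formulas (\ref{minA}), (\ref{minB}) give
\begin{equation}\label{local}
\FF_k\hat R_\chi=\Bigl(\mm^{\delta(\chi)-k+1}\cap\bigcap_\ph I_\ph^{\,n_\ph-k+1}\Bigr)\hat S,
\end{equation}
where $n_\ph=\dim V_\ph$ for $\chi\ne1$, and $n_\ph=\dim L_\ph-1$ for $\chi=1$. Taking zero sets for all $k$, we see that the components of $\Char_1$ of positive dimension through $\chi$ are the $\chi\exp(L_\ph)$, and that their generic depths are the $n_\ph$. The Taylor series of $g$ therefore lies in each of the ideals on the right of (\ref{local}). This proves b).

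The isomorphism in d) at a torsion character is now the first assertion of proposition \ref{A}. If a torsion character in $\Char_1$ lies on a stratum of positive dimension, then a) and (\ref{local}) show that $V_\ph=V$ for some $\ph$. Condition (iii) then gives $K=V\otimes L_\ph$, so $M(K)=V^*\otimes S/I_\ph$. This completes c). The last assertion of d) is proved in example 2 below. \hfill$\square$

\subsection{Examples.}

{\it Example 1. A non semisimple isolated point with all components ramified.} Let $a_1,a_2,b_1,b_2$ be general linear forms and let $\mathcal C$ be the curve of degree $10$
\[
(a_1^2-a_2^2)(b_1^3-b_2^3)(a_1^2b_2^3-a_2^2b_1^3)=0.
\]
It consists of two lines through $P_a=\{a_1=a_2=0\}$, three lines through $P_b=\{b_1=b_2=0\}$, and a quintic parametrized by $(a_1/a_2,b_1/b_2)=(\tau^3,\tau^2)$. The singularities are ordinary points $P_a$ and $P_b$ of multiplicities $4$ and $6$, six ordinary triple points $\tau^6=1$, and two cusps $\tau=0,\infty$.

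Take $x_i=1/3$ on the first two lines, $1/2$ on the other three, and $1/6$ on the quintic. Then $l=3$ and $d-3-l=4$. The stalk of $\mathcal A_\chi$ is $\mm^2$ at $P_a$, $\mm^3$ at $P_b$, and $\mm$ at the other eight points. For $\bar\chi$ the twist is $0$ and the sheaf is the ideal of $P_b$, so $W_{\bar\chi}=0$. There are no split curves.

The conditions at $P_a$ and $P_b$ are independent. The quartics satisfying them are the products of the line $P_aP_b$ with forms of bidegree $(1,2)$ in $(a,b)$. On the quintic these forms give the monomials $1,\tau^2,\tau^3,\tau^4,\tau^5,\tau^7$. The space $W_\chi$ is the cokernel of their evaluation at the eight points. It has a basis $e_1,e_2$ in which the spaces $W_{\chi,E}$ of these points are spanned by
\[
e_1+\tau^{-1}e_2\quad(\tau^6=1),\qquad e_1\quad(\tau=0),\qquad e_2\quad(\tau=\infty).
\]
Relaxing the condition at $P_a$ or $P_b$ gives the forms of bidegree $(1,3)$ or $(2,2)$. The eight points impose independent conditions on both, so $W_{\chi,E}=W_\chi$ for the two corresponding curves $E$.

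By (\ref{M}), the module $M_\chi$ is killed by the meridian of the quintic and by the sum of the meridians in each group of lines. Modulo these, the meridian of the exceptional curve over the triple point $\tau$ is $s_2\tau^2+s_3\tau^3+s_4\tau^4$, with three independent variables $s_j$. Hence
\[
M_\chi=\Coker\begin{pmatrix}0&s_2&s_3&s_4\\ s_2&s_3&s_4&0\end{pmatrix}
\quad\text{over }\CC[s_2,s_3,s_4].
\]
The matrix has rank two outside the origin, and the graded pieces of $M_\chi$ have dimensions $2,2,0,\dots$. So $\chi$ is an isolated point of depth $2$ at which $A$ has length $4$.

\medskip
\noindent{\it Example 2. Sharpness of the exponent.} Fix $N\ge1$ and $n\ge2$. By the Chinese remainder theorem there are integers $0=b_0<b_1<\dots<b_N$ such that each difference $b_j-b_i$ $(i<j)$ has a prime divisor which divides neither $n$ nor any other such difference. On $\CC^2$ put
\[
u=1+x,\qquad v=1+xy,\qquad g_i=uv^{nb_i},\qquad
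U=\Bigl\{uv\prod_{i=1}^N\frac{g_i-1}{x}\ne0\Bigr\}.
\]
The part of $U$ where $x\ne0$ is the torus with coordinates $u,v$, minus the curves $g_i=1$ $(i=0,\dots,N)$. Let $\chi$ be the monodromy character of $w=u^{1/n}$; it has order $n$. Put $z_i=wv^{b_i}$ and
\[
\omega_i=\sum_{\zeta^n=1}\zeta\,d\log(z_i-\zeta).
\]
These forms are a basis of the $\chi$-eigenspace of $H^1$ of the cover over $x\ne0$. Each has residue $\zeta$ along $\{x=0,\ w=\zeta\}$. Thus $V_\chi=\{\sum c_i\omega_i\mid\sum c_i=0\}$ and $\delta(\chi)=N$.

To see that $\chi$ is isolated, suppose that $\omega\wedge\eta=0$, where $\omega=\sum c_i\omega_i\in V_\chi$ is non zero and $\eta\in H$. Write $\eta=\eta_0+\sum e_i\,d\log(g_i-1)$, with $\eta_0$ a combination of $d\log u$ and $d\log v$. Fix $i\ne j$, the corresponding prime $p$, and an $n$-th root of unity $\zeta$. There is a root of unity $v$, of order divisible by $p$, with $v^{b_i-b_j}=\zeta$. Taking $w=v^{-b_j}$, we obtain a point where the curves $z_i=\zeta$ and $z_j=1$ cross transversally and no other $g_k$ equals $1$. The double residue there gives $\zeta c_ie_j=c_je_i$. Since $\zeta$ is arbitrary, $c_je_i=0$ for all $i\ne j$. At least two of the $c_j$ are non zero, so all $e_i$ vanish. The residue along $z_j=1$ now shows that $\eta_0$ is proportional to $d\log z_j$ for two values of $j$. Hence $\eta=0$, and $\chi$ is isolated by (\ref{local}).

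The $N+1$ classes $\lambda_i=d\log g_i$ lie in a plane in $H$. Binary forms of degree $N-1$ form a space of dimension $N$, so there is a non trivial relation $\sum c_i\lambda_i^{N-1}=0$. Then
\[
T=\sum c_i\,\omega_i\otimes\lambda_i^{N-1}
\]
is a non zero element of $V_\chi\otimes P_{N-1}$. It belongs to the space $Z$ of Step 1, because $\omega_i\wedge\lambda_i=0$. Therefore $\mm_\chi^{N-1}A_\chi\ne0$.

\subsection{Remarks.}
1. Adding a transversal line does not change $A$ (cf. [L2], 1.2.3). So both examples also occur under the hypotheses of [L2].

2. By Zariski's theorem on plane sections, (0.1) and the isomorphism in d) hold for the complement to any projective hypersurface, in particular for any hyperplane arrangement. Formula (0.1) is thus a necessary condition for a group to be the fundamental group of such a complement. It is not satisfied by all quasi-projective groups. The integral Heisenberg group is the fundamental group of a $\CC^*$-bundle over an elliptic curve. It has $\delta(1)=1$ and $\delta=0$ elsewhere, while $\FF_1=\mm_1^2$.

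3. The theorem concerns complex coefficients. It determines the ideals globally, but the module only up to isomorphism of its completions. The characters in example 2 are trivial on some meridians. For isolated characters which are non trivial on all meridians, example 1 shows that the exponent in d) is sharp for $N=2$. We do not know whether it is sharp for such characters when $N>2$.

\end{document}
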